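# A Short Proof of Size Optimality for Diamond-Kite Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein showed that the diamond-kite mesh for a local size function has at most a constant times as many elements as any bounded-aspect-ratio mesh for the same function. We give a short proof by double counting, in which each subdivision step is paid for by a greedily grown cluster of elements of the competing mesh. The proof uses no local feature size, no integration, and no bound on the angles of the competing mesh. It also yields the optimal, logarithmic dependence on the ratio between the sides of an element, and a variant handles total edge length.

## 1 Introduction

A mesh generator that keeps its elements well shaped must sometimes subdivide where its user did not ask for small elements, and one would like to know that this extra work is unavoidable. The main theorem on Eppstein's *diamond-kite meshes* [4, Theorem 4.1] is a guarantee of this kind. For every local size function, the diamond-kite mesh has at most a constant times as many elements as any mesh of bounded-aspect-ratio triangles or quadrilaterals obeying that function. In this paper we give a simpler, self-contained proof.

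The original proof regularizes the size function into a local feature size. It bounds the elements of the competing mesh from above by this function at every point, bounds the diamond-kite elements from below, and integrates. The two pointwise bounds, which are sketched in [4], carry the difficulty. The first of them must control how quickly elements can grow along a line segment in an arbitrary well-shaped mesh.

We need neither bound. A triangle inequality shows that every subdivision step of size $s$ lies near a competing element smaller than $s$. We grow a cluster from that element until its sizes add up to about $s$, and charge the step to the cluster. The charges to any one element form a geometric series. This argument has some further benefits:

- It uses only the ratio $K$ between the longest and shortest sides of a competing element, and its constants are explicit and independent of the shape of the domain.
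- Capping the charges improves the approximation ratio from $O(K)$ to $O(\log(K+1))$, which is best possible.
- Different charges prove the companion theorem on total edge length [4, Theorem 4.2], with no aspect ratio assumption.

### 1.1 Related work

The construction in Section 2, its prerequisite structure, and the refinement procedure are Eppstein's [4]. We rederive what we need, using the nested lattices familiar from $\sqrt3$ subdivision [5]. Our Theorem 3.1 makes explicit the idea behind his pointwise bound for diamond-kite elements. His analysis follows Ruppert [8]; Mitchell [7] gives sharp bounds by the same method for triangulations with a given minimum angle.

Charging arguments also have a history in meshing. Bern, Eppstein, and Gilbert [1] bound the size of a quadtree mesh of a point set by a sum of logarithms of side ratios of triangles, accounting separately for several kinds of quadtree split. Theirs is the closest precedent for our size bounds, and Eppstein's analysis of quadtree edge length [3] is the precedent for our length bound.

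The pattern of a distance estimate, a packing bound, and geometrically decaying fractional charges comes from the analysis of bisection by Binev, Dahmen, and DeVore [2]; see also [6, 9]. There the charges go to marked elements of the refinement process itself. Our addition is the greedy cluster, which sends them to an unrelated mesh and treats all subdivision steps alike.

## 2 Diamond-kite meshes

A *scale* is one of the numbers $1,3^{-1/2},3^{-1},\dots$. For each scale $s$ we define a tiling of the plane by closed regular hexagons of side $s$. We write $\Lambda_s$ for its set of centers and $H(p,s)$ for the hexagon centered at $p$. The tiling at scale $1$ is placed arbitrarily.

The six *spokes* of a hexagon join its center to its corners, cutting it into six equilateral triangles. The vertices of all these triangles at scale $s$ form the next lattice $\Lambda_{s/\sqrt3}\supset\Lambda_s$, whose Voronoi cells are the next hexagons. Thus the spokes of length $s/\sqrt3$ are the segments joining the centroid of each triangle of side $s$ to its three vertices.

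The spokes of length $1$ form the *initial mesh*. Its elements are *diamonds*, rhombi with angles $60^\circ$ and $120^\circ$. When all six spokes of $H(p,s)$ are present, the *replacement step* $(p,s)$ deletes them and inserts the eighteen spokes of length $s/\sqrt3$ that lie in $H(p,s)$. A *diamond-kite mesh* is the result of finitely many steps.

By induction, every element is a diamond or a *kite* with angles $60^\circ,90^\circ,120^\circ,90^\circ$. Indeed, just before step $(p,s)$, six elements have $60^\circ$ corners at $p$. The step moves each of these corners to a triangle centroid, turning a diamond into a kite or a kite into a smaller diamond. Six new diamonds fill the vacated space. So each step replaces six elements by twelve.

In both shapes, the two sides at a $60^\circ$ corner $p$ are longest sides. If their length is $s$, then $p\in\Lambda_s$, because at a hexagon corner the spokes of that scale meet at $120^\circ$.

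## 3 Adaptation to a local size function

### 3.1 Prerequisites

Every spoke is deleted by only one step and, unless it is initial, inserted by only one step. By induction on the scale, no step can occur twice.

For $s<1$, the spokes of $H(p,s)$ lie in the six triangles of side $s\sqrt3$ around $p$. They are therefore inserted by the steps $(q,s\sqrt3)$ whose hexagons contain $p$. We call these steps the *prerequisites* of $(p,s)$. A step that has not been performed is available exactly when all its prerequisites have been.

### 3.2 Local size functions

Let $D$ be a bounded domain and $\sigma:D\to(0,\infty)$ a *local size function*. We treat elements as closed sets and write $h(E)$ for the length of the longest side of $E$. A triangle or quadrilateral has diameter at most half its perimeter, hence at most $2h(E)$. An element $E$ is *oversized* if it contains a point $x\in D$ with $\sigma(x)<h(E)$. A mesh *obeys* $\sigma$ if it has no oversized element.

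The refinement procedure starts from the initial mesh. While some element $Q$ is oversized, it picks a $60^\circ$ corner $p$ of $Q$ and performs the step $(p,h(Q))$, after recursively performing any missing prerequisites. The *diamond-kite mesh for $\sigma$* consists of the final elements that meet $D$. Eppstein specifies which corner of a diamond to pick, but our analysis allows either. We use only that every step is requested in one of two ways:

1. The step is $(p,h(Q))$, where $p$ is a corner of an oversized element $Q$.
2. The step is $(q,t)$, where $p\in H(q,t)$ for an already requested step $(p,s)$ with $s<t$.

The implementation in [4] finds missing prerequisites of $(p,s)$ by recursing at the $60^\circ$ corner $q$ of a kite with a right angle at $p$. Such a request is also of the second kind. If the kite has longest side $t$, then $p$ is a corner of $H(q,t)$, so $p\in\Lambda_s\setminus\Lambda_t$ and $s<t$.

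Call a step $(p,s)$ *active* if it has a *witness*, a point $x\in D$ with
$$\sigma(x)<s\qquad\text{and}\qquad |x-p|\le 3s.$$

**Theorem 3.1.** *The refinement procedure performs only active steps.*

*Proof.* For a request of the first kind, the point that makes $Q$ oversized is within $2h(Q)$ of $p$, so it is a witness. For the second kind, $(p,s)$ has a witness $x$ by induction. Then $\sigma(x)<t$, and since $s\le t/\sqrt3$,
$$|x-q|\le 3s+t\le(\sqrt3+1)t<3t.$$
So $x$ is also a witness for $(q,t)$. ∎

It remains to count the active steps. A finite bound also proves that the procedure terminates, with a mesh obeying $\sigma$. The same bound then applies to the coarsest diamond-kite mesh obeying $\sigma$, whose steps are among those performed.

## 4 Properties

### 4.1 Size optimality

As in [4], refinement begins from a coarse mesh. We take the side of the initial diamonds, our unit of length, to be at most $\operatorname{diam}D$, and let $n_0$ be the number of them that meet $D$. The initial mesh is *coarse* if $n_0=O(1)$, as happens when this side is comparable to $\operatorname{diam}D$. We keep $n_0$ in the bounds so that they apply to finer initial meshes too.

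A *competing mesh* $M$ is a finite edge-to-edge mesh of triangles and quadrilaterals that covers $D$ and obeys $\sigma$. Two elements are *neighbors* if they share a side. We take $M$ to be connected under this relation, as every mesh of a polygonal domain with connected interior is.

Bounded aspect ratio gives a constant $K\ge1$ such that the longest side of each element is at most $K$ times its shortest. We say that $M$ has *side ratio* at most $K$. Comparing two neighbors $E$ and $F$ through their common side gives
$$h(F)\le K\,h(E).$$
This is our only use of the aspect ratio.

**Theorem 4.1.** *If a competing mesh has $n$ elements and side ratio at most $K$, then there are at most $102(K+1)n$ active steps. Hence the diamond-kite mesh for $\sigma$ has at most $n_0+O(Kn)$ elements. For a coarse initial mesh, this is within a constant factor of the minimum over all bounded-aspect-ratio meshes obeying $\sigma$.*

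*Proof.* For a set $A$ of elements of the competing mesh $M$, put $h(A)=\sum_{E\in A}h(E)$. If $A$ is connected, its union has diameter at most $2h(A)$.

Let $(p,s)$ be active, with witness $x$. An element $E_0$ of $M$ containing $x$ has $h(E_0)\le\sigma(x)<s$. Let the *cluster* $A$ be a maximal connected set of elements that contains $E_0$ and has $h(A)<s$. Every point of the cluster is within $2s$ of $x$, and so within $5s$ of $p$. Moreover,
$$s\le (K+1)\,h(A).\tag{1}$$
Indeed, if $A\ne M$, some member of $A$ has a neighbor $F\notin A$, and maximality gives $s\le h(A)+h(F)\le h(A)+Kh(A)$. If $A=M$, then $s\le\operatorname{diam}D\le2h(A)$.

Let each $E\in A$ pay the amount $(K+1)h(E)/s$ to the step $(p,s)$. By (1), every active step receives at least $1$.

Now fix an element $E$ and a point $y\in E$. If $E$ pays $(p,s)$, then $s>h(E)$, and $H(p,s)$ lies in the disk of radius $6s$ about $y$. The disk has area $36\pi s^2$ and each hexagon has area $\frac{3\sqrt3}{2}s^2$, so $E$ pays at most $43$ steps of each scale. Its total payment is at most
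$$43(K+1)\sum_{s>h(E)}\frac{h(E)}{s}\;\le\;\frac{43(K+1)}{1-3^{-1/2}}\;<\;102(K+1).$$
Summing over the $n$ elements bounds the number of active steps. By Theorem 3.1 only active steps are performed, and each creates twelve elements. ∎

### 4.2 Dependence on the side ratio

No step needs more than one unit of payment, and this observation sharpens the bound.

**Theorem 4.2.** *Under the hypotheses of Theorem 4.1, the diamond-kite mesh has at most $n_0+O(n\log(K+1))$ elements. The logarithmic factor cannot be improved.*

*Proof.* Cap each payment at $1$. Every active step still receives at least $1$. For an element $E$, at most $1+2\log_3(K+1)$ scales satisfy $h(E)<s\le(K+1)h(E)$, and $E$ pays at most $43$ at each of them. At all larger scales together it pays at most $43/(1-3^{-1/2})$. This proves the upper bound.

For the lower bound, let $K\ge3$ and let $D$ be a unit square centered at a point $p\in\Lambda_1$. Set $\sigma(p)=1/K$ and $\sigma=1$ elsewhere. A concentric square of side $1/K$, surrounded by four congruent trapezoids, is a competing mesh with five elements and side ratio $K$.

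A diamond-kite mesh obeying $\sigma$ must include the step $(p,s)$ for every scale $s>1/K$, since the first one omitted would leave edges of length $s$ at $p$. Each such step with $s\le1/2$ adds six vertices in $D$, and vertices are never removed. So $\Omega(\log K)$ elements meet $D$. ∎

This example also shows that our conventions for competing meshes are needed in the original theorem. The trapezoids have bounded ratio of diameter to inradius, so the aspect ratio of a quadrilateral must be understood to control its shortest side. Replacing the trapezoids by a pinwheel of four rectangles shows that the edge-to-edge condition cannot simply be dropped.

### 4.3 Length optimality

To bound edge length we charge by area. Suppose that $D$ is a union of convex pieces, each of diameter at most $2$ and area at least a constant $c>0$. A patch of initial diamonds qualifies with $c=\sqrt3/2$, and every polygon qualifies for some $c$.

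**Theorem 4.3.** *If a competing mesh, of any aspect ratio, has total edge length $\ell$, then the diamond-kite mesh for $\sigma$ has total edge length $O(n_0+\ell)$, with a constant depending only on $c$. For a coarse initial mesh this is $O(\ell)$.*

*Proof.* A step of scale $s$ creates elements of total perimeter $O(s)$, so we arrange for each active step $(p,s)$ to receive at least $s$. Let $x$ be its witness, and shrink a convex piece containing $x$ toward $x$ by the factor $s$. The resulting set $R\subseteq D$ contains $x$, has area at least $cs^2$, and lies within $5s$ of $p$. Call a competing element $E$ *small* if $h(E)<s$. Any element containing $x$ is small.

- If all elements meeting $R$ are small, each of them pays $h(E)^2/(cs)$. They cover $R$ and each has area at most $h(E)^2$, so together they pay at least $s$.
- Otherwise, since $R$ is connected, some point of $R$ lies in both a small element $E$ and an element $F$ with $h(F)\ge s$. The mesh is edge-to-edge, so $E$ and $F$ share a vertex. Let $F$ pay $s$.

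In either case a paying element has a vertex within $7s$ of $p$. By the area comparison used before, each element pays $O(1)$ steps of each scale. An element with longest side $h$ therefore pays a total of
$$O\Bigl(\sum_{s>h}\frac{h^2}{cs}+\sum_{s\le h}s\Bigr)=O(h).$$
The longest sides of all elements sum to at most $2\ell$, and the initial diamonds contribute length at most $4n_0$. The last assertion follows from $\ell\ge\operatorname{diam}D\ge1$. ∎

## 5 Conclusions

We have derived the size optimality of diamond-kite meshes from two facts: every step has a nearby witness, and neighboring elements of a competing mesh have comparable sizes. The circle packing, coloring, and smoothing properties established in [4] are independent of this theorem, and we have not revisited them.

Our count uses little about hexagons beyond their geometrically decreasing scales and a packing bound, so it may be useful for other subdivision schemes. We made no attempt to optimize the constants, and it would be interesting to determine the true approximation ratio for small $K$.

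## References

1. M. Bern, D. Eppstein, and J. Gilbert. Provably good mesh generation. *J. Comput. System Sci.* 48:384–409, 1994.
2. P. Binev, W. Dahmen, and R. DeVore. Adaptive finite element methods with convergence rates. *Numer. Math.* 97:219–268, 2004.
3. D. Eppstein. Approximating the minimum weight Steiner triangulation. *Discrete Comput. Geom.* 11:163–191, 1994.
4. D. Eppstein. Diamond-kite adaptive quadrilateral meshing. arXiv:1207.5082, 2012.
5. L. Kobbelt. $\sqrt3$-subdivision. *Proc. SIGGRAPH*, pp. 103–112, 2000.
6. Y. Li and Z. Yang. Closure complexity of longest-edge bisection for triangular meshes. arXiv:2609.04003, 2026.
7. S. A. Mitchell. Cardinality bounds for triangulations with bounded minimum angle. *Proc. 6th Canadian Conference on Computational Geometry*, 1994.
8. J. Ruppert. A Delaunay refinement algorithm for quality 2-dimensional mesh generation. *J. Algorithms* 18:548–585, 1995.
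9. R. Stevenson. The completion of locally refined simplicial partitions created by bisection. *Math. Comp.* 77:227–241, 2008.
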